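\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thrm}{Theorem}[section]
\newtheorem{lem}[thrm]{Lemma}
\newtheorem{cor}[thrm]{Corollary}
\newtheorem{prop}[thrm]{Proposition}
\newtheorem{conj}[thrm]{Conjecture}
\newtheorem{thrmx}{Theorem}
\renewcommand{\thethrmx}{\Alph{thrmx}}
\newtheorem{corx}{Corollary}
\renewcommand{\thecorx}{\Alph{corx}}
\theoremstyle{definition}
\newtheorem{defn}[thrm]{Definition}
\newtheorem{exmple}[thrm]{Example}
\newtheorem{ques}[thrm]{Question}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\oG}{\overline{\Gamma}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\nef}{Nef}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Hom}{Hom}

\title[Sharp rKT inequalities via hyperbolic forms]{Sharp reverse Khovanskii--Teissier inequalities via hyperbolic forms}
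\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
From the Lorentzian property, Hu and Xiao deduced reverse Khovanskii--Teissier (rKT) inequalities with constant $2^{k(m-k)}$ in four geometric settings, and conjectured that the right constant is $\binom mk$. We prove the two remaining cases: Schur classes on an arbitrary compact K\"ahler manifold, and $m$-convex functions on the sphere. Both come from one principle, which gives the sharp inequality for the product of a closed hyperbolic form with a covolume polynomial. We also show that $2^{k(m-k)}$ is optimal for general Lorentzian polynomials.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

The Khovanskii--Teissier inequality bounds a mixed intersection number of nef classes from below. A sharp bound from above, the rKT inequality, was proved by Lehmann--Xiao \cite{LX} on K\"ahler manifolds and by Jiang--Li \cite{JL} on projective varieties. The goal of this paper is to obtain the sharp bound when every intersection number is weighted by a fixed class $\Omega$, and when the classes are only partially positive.

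All manifolds are connected. We write $[m]=\{1,\dots,m\}$, use the usual multi-index notation, and put $d^c=\frac{\sqrt{-1}}{4\pi}(\bar\partial-\partial)$.

\begin{defn}
Let $X$ be a compact K\"ahler manifold of dimension $n$, let $\Omega\in H^{n-m,n-m}(X,\R)$, and let $\mathcal C\subset H^{1,1}(X,\R)$ be a convex cone. The pair $(\Omega,\mathcal C)$ has the \emph{sharp rKT property} if for all $B,A_1,\dots,A_m\in\mathcal C$ and $0\le k\le m$,
\begin{equation}\label{rkt}
(B^m\cdot\Omega)(A_1\cdots A_m\cdot\Omega)\le\binom mk(B^{m-k}\cdot A_1\cdots A_k\cdot\Omega)(B^k\cdot A_{k+1}\cdots A_m\cdot\Omega).
\end{equation}
\end{defn}

\subsection{Motivation}

Our starting point is the following estimate for the Lorentzian polynomials of Br\"and\'en--Huh \cite{BH}.

\begin{thrm}[Hu--Xiao {\cite[Theorem A]{HX}}]\label{HXthm}
Let $f$ be Lorentzian of degree $d$, and let $|\beta|=k$, $|\gamma|=l$, $k+l\le d$. Then on the nonnegative orthant, with $c=2^{kl}$,
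\begin{equation}\label{poly}
f\,\partial^{\beta+\gamma}f\le c\,\frac{(d-k)!\,(d-l)!}{d!\,(d-k-l)!}\,\partial^\beta f\,\partial^\gamma f.
\end{equation}
\end{thrm}

In each of the four settings below this gives \eqref{rkt} with $2^{k(m-k)}$ in place of $\binom mk$. The following expectation is stated in \cite{HX}, after Theorem B and in Section 4.2.

\begin{conj}[Hu--Xiao]\label{conj}
The inequality \eqref{rkt}, or its analog for mixed volumes, holds for
\begin{enumerate}
\item $m$-positive classes, weighted by a power $\omega^{n-m}$ of a K\"ahler class;
\item nef classes, weighted by a Schur polynomial $s_\lambda(\omega_1,\dots,\omega_e)$ of K\"ahler classes;
\item $m$-convex functions on the sphere;
\item convex bodies, weighted by Schur polynomials of convex bodies.
\end{enumerate}
\end{conj}

Li \cite[Corollary 8.11]{Li} proved (1). Case (4), and case (2) for divisor classes on a projective variety, follow from the work of Grund--Huh--Micha\l ek--S\"uss--Wang \cite{GHMSW}; see Huh--Micha\l ek--Wang--Xiao \cite{HMWX}. That method represents the weight by a subvariety, which a K\"ahler manifold need not have. We prove (2) and (3), and so complete the proof of the conjecture.

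\subsection{General principle}

The Lorentzian property alone cannot give a better constant (Theorem \ref{D} below). We replace it by a pointwise condition.

\begin{defn}\label{hyp}
Let $1\le p\le n$. A smooth real $(n-p,n-p)$ form $\Theta$ on a complex $n$-fold is \emph{hyperbolic of degree $p$} if at every point
\begin{itemize}
\item[(i)] $\Theta$ restricts to a strictly positive volume form on each complex $(n-p)$-plane;
\item[(ii)] $t\mapsto(\beta+t\theta)^p\wedge\Theta$ has only real roots, for all real $(1,1)$ forms $\beta,\theta$ with $\theta>0$.
\end{itemize}
Its \emph{cone} $\Gamma$ at a point is the component of $\{\beta:\beta^p\wedge\Theta\neq0\}$ containing the positive forms. On a compact K\"ahler manifold $X$, we denote by $\oG(\Theta)\subset H^{1,1}(X,\R)$ the closure of the set of classes with a smooth representative lying in $\Gamma$ everywhere.
\end{defn}

For example, $\oG(1)$ is the nef cone $\nef^1(X)$. If $\widehat\omega$ is a K\"ahler metric, then $\widehat\omega^{n-p}$ is hyperbolic, and its cone consists of the \emph{$p$-positive} forms, those with $\beta^j\wedge\widehat\omega^{n-j}>0$ for $j\in[p]$ \cite{Gar}. As in \cite{HX} we write $\oG_p(\widehat\omega)$ for $\oG(\widehat\omega^{n-p})$.

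Given an irreducible complex subvariety $W\subset\PP^{n_1}\times\dots\times\PP^{n_e}$, let $s_W(t_1,\dots,t_e)$ be the polynomial of degree at most $n_i$ in $t_i$ which expresses $[W]$ in the hyperplane classes. Limits of positive multiples of the $s_W$ are Aluffi's \emph{covolume polynomials} \cite{Alu}. They include Schur and Schubert polynomials and are closed under products \cite{HMMS,Alu,GHMSW}.

\begin{thrmx}\label{A}
Let $X$ be a compact K\"ahler manifold and $\Theta$ a closed hyperbolic form of degree $p$. Let $s$ be a covolume polynomial of degree $p-m$, where $1\le m\le p$, let $\alpha_1,\dots,\alpha_e\in\oG(\Theta)$, and put
$$\Omega=[\Theta]\cdot s(\alpha_1,\dots,\alpha_e).$$
Then $(\Omega,\oG(\Theta))$ has the sharp rKT property.

More generally, let $B,A_1,\dots,A_m\in\oG(\Theta)$ and $\mu\in\N^m$ with $|\mu|=m$. For $0\le\nu\le\mu$ put $w(\nu)=\frac{(\mu-\nu)!}{(m-|\nu|)!}\,A^\nu\cdot B^{m-|\nu|}\cdot\Omega$. If $\nu^1+\dots+\nu^l=r\mu$ for an integer $r\geq1$, with $0\le\nu^j\le\mu$, then
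\begin{equation}\label{corr}
w(0)^{l-r}\,w(\mu)^r\le w(\nu^1)\cdots w(\nu^l).
\end{equation}
\end{thrmx}

The inequality \eqref{rkt} is the case $\mu=(1,\dots,1)$, $l=2$, $r=1$ of \eqref{corr}. For $\Omega=1$, the inequalities \eqref{corr} are the correlation inequalities of \cite{HMWX}.

\begin{corx}\label{corA}
Let $\Omega$ be as in Theorem \ref{A} with $m=d$, and let $f(x)=(\sum_ix_iA_i)^d\cdot\Omega$ with $A_i\in\oG(\Theta)$. Then \eqref{poly} holds with $c=\binom{k+l}k$, and for all nonnegative vectors $x,y,z$,
$$f(x)f(x+y+z)\le\Big(\frac{1+\sqrt5}2\Big)^d f(x+y)f(x+z).$$
\end{corx}

The constant in the Pl\"unnecke--Ruzsa inequality of \cite[Corollary A]{HX} is $2^{d^2/4+O(d)}$. The one above was known for volumes of convex bodies \cite{FMZ}.

\subsection{Applications}

The first application contains cases (1) and (2) of the conjecture, as $p=m$ and $p=n$ respectively.

\begin{thrmx}\label{B}
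Let $X$ be a compact K\"ahler manifold of dimension $n$. The following pairs have the sharp rKT property and satisfy \eqref{corr}.
\begin{enumerate}
\item $(\omega^{n-p}\cdot S,\ \oG_p(\widehat\omega))$, where $\widehat\omega$ is a K\"ahler metric with class $\omega$, $1\le m\le p\le n$, and $S$ is a product of Schur polynomials of classes in $\oG_p(\widehat\omega)$, of total degree $p-m$.
\item $(S,\ \nef^1(X))$, where $S$ is a product, of total degree $n-m$, of Schur classes of formal sums $\bigoplus_iE_i\langle\alpha_i\rangle$ of globally generated vector bundles $E_i$ twisted by nef $(1,1)$ classes $\alpha_i$.
\end{enumerate}
\end{thrmx}

Next let $M\subset\R^n$ be a convex body whose support function $h_M$ is $C^2$ on $S^{n-1}$ with $D^2h_M>0$. Here $D^2u$ is the Hessian of the $1$-homogeneous extension of $u$, restricted to the tangent space of the sphere. A function $u\in C^2(S^{n-1})$ is \emph{$p$-convex} if the first $p$ elementary symmetric functions of the eigenvalues of $D^2u$ relative to $D^2h_M$ are everywhere positive. Let $\oG_p(M)$ be the $C^2$ closure of the set of such functions, and extend the mixed volume $V$ multilinearly to $C^2(S^{n-1})$.

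\begin{thrmx}\label{C}
Let $1\le m\le p\le n-1$, let $s$ be a covolume polynomial of degree $p-m$, and let $u_1,\dots,u_e\in\oG_p(M)$. Then the $m$-linear form
$$V(-,\dots,-,s(u_1,\dots,u_e),h_M[n-p])$$
satisfies \eqref{rkt} and \eqref{corr} on $\oG_p(M)$. In particular, for $m$-convex functions $B,A_1,\dots,A_m$,
\begin{multline*}
V(B[m],h_M[n-m])\,V(A_1,\dots,A_m,h_M[n-m])\\
\le\binom mkV(B[m-k],A_1,\dots,A_k,h_M[n-m])\,V(B[k],A_{k+1},\dots,A_m,h_M[n-m]).
\end{multline*}
\end{thrmx}

The constant $\binom mk$ is optimal for every $s\ne0$ (Examples \ref{sharp} and \ref{sharp2}). Finally, some hypothesis beyond the Lorentzian property is necessary.

\begin{thrmx}\label{D}
For all $k,l\ge1$ and $d\ge k+l$, the constant $c=2^{kl}$ in Theorem \ref{HXthm} is optimal, already in three variables. If $s$ in Theorem \ref{A} is only assumed to be dually Lorentzian in the sense of \cite{RSW}, then no constant smaller than $2^{k(m-k)}$ works in \eqref{rkt}.
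\end{thrmx}

The proof of Theorem \ref{A} has two steps. A Schur polynomial of K\"ahler forms is in general not hyperbolic (Example \ref{nonhyp}). We therefore write $\Omega$ as a limit of push-forwards of hyperbolic forms on a product $X\times Y$. These forms are closed only for a twisted differential, but this suffices to integrate by parts. We then prove an approximate Calabi--Yau theorem for such forms, which turns pointwise inequalities into integral ones.

\subsubsection*{Related work}
Prescribing a volume form and integrating a pointwise inequality is the method of Popovici \cite{Pop} and Lehmann--Xiao \cite{LX}; its version with H\"older's inequality is in \cite{HMWX}. That paper proves \eqref{corr} with covolume weights on projective varieties, and asks whether it holds on K\"ahler manifolds when $\Omega$ is a product of nef classes. This is the case of Theorem \ref{A} where $\Theta=1$ and $s$ is a monomial. Li proves the pointwise rKT inequality for hyperbolic polynomials \cite[Lemma 8.8]{Li}. He deduces \eqref{rkt} for $s=1$ and certain products $\Theta$ of $(1,1)$ forms, assuming a conjecture on the solvability of a generalized Hessian equation \cite[Proposition 8.10]{Li}. We neither use nor prove that conjecture. The case $k=l=1$ of Theorem \ref{D} is in \cite{BH}, and a variational formula for the optimal constants of ternary Lorentzian polynomials is given in \cite{BRS,CGLWW}; our proof is an explicit example.

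\subsection*{Organization}
Section \ref{s2} proves Theorem \ref{A}, Corollary \ref{corA} and Theorem \ref{D}. Section \ref{s3} treats Schur classes, and Section \ref{s4} treats functions on the sphere.

\section{General principle}\label{s2}

\subsection{Hyperbolic polynomials}

A real homogeneous polynomial $P$ of degree $m\ge1$ is hyperbolic with respect to $\theta$ if $P(\theta)>0$ and, for every $x$,
$$P(x+t\theta)=P(\theta)\prod_{i=1}^m(t+\lambda_i(x))\quad\text{with real }\lambda_1(x)\le\dots\le\lambda_m(x).$$
Its cone $\Gamma=\{\lambda_1>0\}$ is the component of $\{P\ne0\}$ containing $\theta$. We write $P(x_1,\dots,x_m)$ for the polarization, with exponents for repeated arguments. We use the following facts from G\aa rding's theory \cite{Gar,HL}.
\begin{itemize}
\item[(G1)] $\Gamma$ is convex, $P$ is hyperbolic with respect to each point of $\Gamma$, and $\lambda_i(x+y)\ge\lambda_i(x)$ for $y\in\oG$.
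\item[(G2)] $P^{1/m}$ is concave, hence superadditive, on $\oG$.
\item[(G3)] If $m\ge2$ and $a\in\Gamma$, then $\partial_aP$ is hyperbolic and its cone contains $\Gamma$. The polarization is positive on $\Gamma^m$. It is therefore nonnegative on $\oG^m$, and does not decrease there when an element of $\oG$ is added to an argument.
\end{itemize}

We say that $v:2^{[m]}\to\R_{\ge0}$ satisfies the \emph{cover inequalities} if
$$v(\emptyset)^{l-r}\,v([m])^r\le v(I_1)\cdots v(I_l)$$
whenever each element of $[m]$ lies in exactly $r\ge1$ of the sets $I_1,\dots,I_l$.

\begin{lem}\label{pointwise}
For $b,a_1,\dots,a_m\in\Gamma$, the function $v(I)=P(b^{m-|I|},(a_i)_{i\in I})/(m-|I|)!$ satisfies the cover inequalities.
\end{lem}

\begin{proof}
This combines the hyperbolic Rayleigh inequality \cite{KPV} with Shearer's argument. Put $Q=(\prod_{i\in I}\partial_{a_i})P$, so that $Q(b)=m!\,v(I)$. Let $i,j\notin I$ be distinct. On $\Gamma$, the function $\partial_{a_i}Q/Q$ is the sum of the reciprocals of the eigenvalues of $Q$ with respect to $a_i$. By (G1) its derivative along $a_j$ is nonpositive, that is, $v(I)v(I\cup\{i,j\})\le v(I\cup\{i\})v(I\cup\{j\})$. So $\log v$ is submodular, and
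$$\log v(I)-\log v(\emptyset)\ge\sum_{i\in I}\big(\log v([i])-\log v([i-1])\big).$$
Now sum over $I=I_1,\dots,I_l$.
\end{proof}

\subsection{Families of hyperbolic polynomials}

The polynomial defined by a hyperbolic form changes from point to point. The next lemma controls this change up to the boundary of the cone. Its first inequality is a form of Bronshtein's theorem \cite{Bro}.

\begin{lem}\label{roots}
Let $q(x,t)=t^m+\sum_{i=1}^mc_i(x)t^{m-i}$ with $\|c_i\|_{C^{2m+2}[-1,1]}\le K$. Suppose that $q(x,\cdot)$ has only real roots for every $x$, and that the roots of $q(0,\cdot)$ are negative. Then at $(0,0)$,
$$|\partial_x\log q|\le C\,\partial_t\log q,\qquad\partial_x^2\log q\le C\,\partial_t\log q,$$
where $C$ depends only on $m$ and $K$.
\end{lem}

\begin{proof}
Replacing $q$ by $(1+\varepsilon\partial_t)^mq$, increasing $K$ and letting $\varepsilon\downarrow0$, we may assume that the roots are simple for every $x$ \cite{Nui}. They form $m$ disjoint continuous graphs inside $|t|<K+1$.

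Let $R\ge K+1$, $j\in\{1,2\}$ and $h(x)=q(x,-Rx^j)$. The curve $t=-Rx^j$ is above all the graphs at $x=0$. It is below all of them at $x=1$, and also at $x=-1$ if $j=2$. Hence $h$ has $jm$ distinct nonzero roots $x_1,\dots,x_{jm}\in(-1,1)$, which are positive if $j=1$.

Write $h=(-R)^m(x^{jm}+E(x))$, so that $\|E\|_{C^{2m+2}}\le C/R$. By Newton's interpolation formula and the Hermite--Genocchi formula for divided differences,
$$h(x)=(-R)^mg(x)\prod_i(x-x_i),\qquad g(x)=1+\int_\Delta E^{(jm)}\Big(y_0x+\sum_iy_ix_i\Big)\,dy,$$
where $\Delta$ is the standard $jm$-simplex. So we can fix $R=R(m,K)$ such that $g>0$ and $|(\log g)'|,|(\log g)''|\le1$. Computing the $j$-th derivative of $\log h$ at $0$ gives, for $j=1$ and $j=2$ respectively,
$$\partial_x\log q-R\,\partial_t\log q\le1-\sum_ix_i^{-1}\le1,\qquad\partial_x^2\log q-2R\,\partial_t\log q\le1-\sum_ix_i^{-2}\le1.$$
The first estimate applies equally to $q(-x,t)$. Since $\partial_t\log q(0,0)\ge m/(K+1)$, the lemma follows.
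\end{proof}

Until the end of Section \ref{sCY}, $Z$ is a compact complex manifold, $\kappa$ is a positive $(1,1)$ form, and $\Theta$ is hyperbolic of degree $m$. None of the forms is assumed closed. Put
$$P_z(\beta)=\frac{\beta^m\wedge\Theta_z}{\kappa_z^m\wedge\Theta_z}.$$
By Definition \ref{hyp}(i), $\Theta-c\kappa^{\dim Z-m}$ is weakly positive for some $c>0$. As the norm of a strongly positive form is controlled by its trace,
\begin{equation}\label{strict}
|\theta_1\wedge\dots\wedge\theta_m|\le C\,P_z(\theta_1,\dots,\theta_m)\quad\text{for semipositive }\theta_1,\dots,\theta_m.
\end{equation}
For $\beta\in\Gamma$ at $z$, let $F$ be the differential of $\log P_z$ at $\beta$. Since $\beta-\delta\kappa\in\Gamma$ for small $\delta>0$, (G3) and \eqref{strict} show that $F$ is positive on nonzero semipositive forms.

Fix finitely many holomorphic coordinate balls of radius $3$ whose unit balls cover $Z$. In a chart we regard forms at a point as forms with constant coefficients.

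\begin{lem}\label{family}
Let $z$ lie in one of the unit balls, let $v$ be a unit vector, and let $\beta\in\Gamma$ at $z$. Let $\eta$ and $\theta>0$ be real $(1,1)$ forms with $\pm\beta\le\theta$ and $\pm\eta\le\theta$. Then $\varphi(x)=\log P_{z+xv}(\beta+x\eta)$ satisfies
$$|\varphi'(0)|\le CF(\theta),\qquad\varphi''(0)\le CF(\theta),$$
where $C$ depends only on $Z,\kappa,\Theta$ and the charts.
\end{lem}

\begin{proof}
A form $\gamma$ with $\pm\gamma\le\theta$ is a difference of two forms between $0$ and $\theta$. By \eqref{strict}, a product of $m$ such forms has norm at most $CP_{z+xv}(\theta)$, for all $|x|\le1$. It follows that the coefficients of
$$q(x,t)=P_{z+xv}(\beta+x\eta+t\theta)/P_{z+xv}(\theta)$$
are bounded in $C^{2m+2}[-1,1]$, and that the first two derivatives of $\log P_{z+xv}(\theta)$ are bounded, independently of $\beta,\eta,\theta$. Now apply Lemma \ref{roots}, noting that $\partial_t\log q(0,0)=F(\theta)\ge F(\beta)=m$.
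\end{proof}

\subsection{An approximate Calabi--Yau theorem}\label{sCY}

Let $\ell:T^*Z\to\Lambda^{1,1}_\R$ be a smooth linear bundle map, and put $Lu=dd^cu+\ell(du)$. As in Krylov's theory of degenerate Bellman equations \cite{Kry}, a large term of order zero gives control of the second derivatives.

\begin{prop}\label{pde}
There is $\Lambda_0>0$, depending only on $Z,\kappa,\Theta,\ell$, with the following property. For $\Lambda\ge\Lambda_0$, any smooth real $(1,1)$ form $\gamma$ and any smooth function $\psi$, there is a unique smooth $u$ with
\begin{equation}\label{eq}
\beta:=\gamma+Lu-\Lambda u\kappa\in\Gamma,\qquad\log P(\beta)=\psi.
\end{equation}
If $\underline u$ is a subsolution, that is, it satisfies \eqref{eq} with $\ge\psi$ in place of $=\psi$, then $\underline u\le u$.
\end{prop}

\begin{proof}
At a positive maximum of $\underline u-u$ we would have $\beta\ge\underline\beta+\Lambda(\underline u-u)\kappa$, and so $P(\beta)>P(\underline\beta)$ by (G2). This proves the last statement and uniqueness.

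For existence we use the continuity method along $((1-t)\kappa+t\gamma,\,t\psi)$, starting from $u=0$. The linearization $w\mapsto F(Lw)-\Lambda F(\kappa)w$ is elliptic with negative coefficient of order zero, hence invertible. If $u$ is bounded in $C^2$, then $\beta$ stays in a compact subset of the bundle of cones $\Gamma$. The equation is then uniformly elliptic and concave in the real Hessian, and the Evans--Krylov and Schauder estimates \cite[Chapters 6 and 17]{GT} bound all derivatives. So it suffices to prove a $C^2$ estimate.

Below, $c,C>0$ and the constants in $O(\cdot)$ depend only on $Z,\kappa,\Theta,\ell$, while $C'$ may also depend on $\Lambda$ and the $C^2$ norms of $\gamma,\psi$.

\emph{Step 1: lower order terms.} A very negative constant is a subsolution, and $\gamma-\Lambda u\kappa\in\Gamma$ at a maximum of $u$. Hence $|u|\le C'$. Let $g$ be the Riemannian metric of $\kappa$ and $\nabla$ its Levi-Civita connection. Put $M=1+\max|\nabla^2u|$, and let $M_0\ge0$ be the maximum over $Z$ of the largest eigenvalue of $\nabla^2u$. By interpolation, $|du|\le C'\sqrt M$. Since $P(\beta,\kappa^{m-1})>0$ and $w\mapsto P(dd^cw,\kappa^{m-1})$ is a fixed elliptic operator, $M\le CM_0+C'\sqrt M$.

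Suppose that $M$ exceeds a large constant of type $C'$, so that terms bounded by $C'\sqrt M$ are small multiples of $M$, and $M_0\ge cM$. We shall deduce that $\Lambda\le C$. This proves the estimate for $\Lambda>C$.

\emph{Step 2: the maximum point.} Let $M_0$ be attained at $z$. We work in a chart, with subscripts for derivatives along constant real vectors. The matrix $S=M_0g-\nabla^2u$ satisfies $0\le S\le C_1M\,\mathrm{Id}$, and $S(z)v=0$ for a Euclidean unit vector $v$. For a unit vector $\zeta$ and any vector $w$, the function $x\mapsto S(z+x\zeta)(v+xw,v+xw)$ is nonnegative and vanishes at $0$. Therefore, at $z$,
$$S_\zeta(v,v)=0,\qquad S_{\zeta\zeta}(v,v)+4S_\zeta(v,w)+2S(w,w)\ge0.$$
The first relation gives $du_{vv}=O(M)$. The second, with $w=-S_\zeta v/(C_1M)$, gives $S_{\zeta\zeta}(v,v)\ge2|S_\zeta v|^2/(C_1M)$. Let $y$ be the constant vector $(\nabla_vv)(z)$. Then
$$S_\zeta v=-du_{v\zeta}+O(M),\qquad S_{\zeta\zeta}(v,v)=-(u_{vv}-u_y)_{\zeta\zeta}+O(M),$$
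and hence
\begin{equation}\label{max0}
(u_{vv}-u_y)_{\zeta\zeta}\le-c\,|du_{v\zeta}|^2/M+CM.
\end{equation}

After a unitary change of coordinates, $F(\eta)=\sum_jF_j\eta_{j\bar j}$ at $z$, with $F_j>0$. Let $H$ be the Hermitian matrix of $dd^cu_v$ at $z$, and put
$$\cF=\sum_jF_j,\qquad Q=\sum_{j,k}F_j|H_{j\bar k}|^2.$$
The number $\cF$ is comparable to $F(\kappa)$, and $F(\kappa)\ge me^{-\psi/m}$ by the arithmetic-geometric mean inequality. So $\cF\ge1/C'$. Summing \eqref{max0} over the real coordinate directions with weights $F_j$ gives
\begin{equation}\label{max}
F(dd^cu_{vv})-F(dd^cu_y)\le-cQ/M+CM\cF.
\end{equation}

\emph{Step 3: differentiating the equation.} At $z$ we have $\beta=O(M)$, $u_{vv}\ge cM$, and
$$\beta_y=dd^cu_y+O(M),\qquad\beta_v=H+O(M),\qquad\beta_{vv}=dd^cu_{vv}-\Lambda u_{vv}\kappa+O(M).$$
The last formula uses $du_{vv}=O(M)$. Differentiate \eqref{eq} along $y$, and use Lemma \ref{family} with $\eta=0$ and $\theta=CM\kappa$. This gives $F(dd^cu_y)=O(M\cF)$.

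Differentiating twice along $v$ gives $\psi_{vv}=F(\beta_{vv})+\varphi''(0)$, where $\varphi$ is as in Lemma \ref{family} with $\eta=\beta_v$. We may take $\theta=\sqrt{H^2}+CM\kappa$. By the Cauchy--Schwarz inequality,
$$F(\sqrt{H^2})\le\sum_jF_j\sqrt{(H^2)_{j\bar j}}\le\sqrt{\cF Q}.$$
Thus $F(dd^cu_{vv})\ge c\Lambda M\cF-CM\cF-C\sqrt{\cF Q}$. Together with \eqref{max},
$$c\Lambda M\cF\le CM\cF+C\sqrt{\cF Q}-cQ/M=O(M\cF)-\tfrac c2Q/M+\big(C\sqrt{\cF Q}-\tfrac c2Q/M\big).$$
The last bracket is at most a constant times $M\cF$. So $\Lambda\le C$, as required.
\end{proof}

We remove the large term by iteration, following Krasnosel'skii's argument for concave monotone operators \cite{Kra}.

\begin{prop}\label{approx}
Let $b$ be a smooth form lying in $\Gamma$ everywhere, and $\psi$ a smooth function with $|\psi-\log P(b)|<c_0$. For every $\varepsilon>0$ there are smooth functions $u,w$ with
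$$|\varepsilon u|\le c_0,\quad0\le w\le\varepsilon,\quad b+Lu-w\kappa\in\Gamma,\quad|\log P(b+Lu-w\kappa)-\psi-\varepsilon u|\le\varepsilon.$$
They are invariant under every biholomorphism preserving $\kappa,\Theta,\ell,b,\psi$.
\end{prop}

\begin{proof}
Put $R=c_0/\varepsilon$ and $h(t)=e^{(\psi+\varepsilon t)/m}$, so that $h(-R)<P(b)^{1/m}<h(R)$. Choose $\Lambda\ge\Lambda_0$ with $\Lambda\ge\partial_th$ on $Z\times[-R,R]$. For smooth $v$ with $|v|\le R$, let $u=\Phi v$ be the solution, given by Proposition \ref{pde}, of
$$P(b+Lu-\Lambda(u-v)\kappa)^{1/m}=h(v).$$
The operator $\Phi$ has the following properties.
\begin{itemize}
\item It is monotone. If $v_1\le v_2$, then $\Phi v_1$ is a subsolution for $v_2$, by (G2) and the choice of $\Lambda$.
\item It is concave. As $P^{1/m}$ is concave and $h$ is convex, a convex combination of solutions is a subsolution for the same combination of the data.
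\item $\Phi R\le R$. Otherwise $h(R)\le P(b)^{1/m}$ at a maximum of $\Phi R$.
\item $\Phi(-R)\ge-R+\delta$ for a small $\delta>0$, since this constant is a subsolution.
\end{itemize}
So the functions $u_j=\Phi^j(-R)$ increase and take values in $[-R,R]$. With $\varrho=1-\delta/(2R)$ we claim that
$$u_j\ge\varrho^ju_0+(1-\varrho^j)u_{j+1}.$$
This is clear for $j=0$. Applying $\Phi$ gives $u_{j+1}\ge\varrho^ju_1+(1-\varrho^j)u_{j+2}$, and $u_1\ge u_0+\delta\ge\varrho u_0+(1-\varrho)u_{j+2}$ completes the induction. Hence $0\le u_{j+1}-u_j\le2R\varrho^j$. Take $u=u_{j+1}$ and $w=\Lambda(u_{j+1}-u_j)$ for large $j$. Invariance follows from uniqueness in Proposition \ref{pde}.
\end{proof}

\subsection{rKT property for hyperbolic forms}\label{stame}

We need two kinds of extra generality: a twisted differential for Schur classes, and an open manifold for convex geometry.

Let $T=(\R/\mathbb Z)^e$, $e\ge0$, act by biholomorphisms on a compact complex manifold $\overline Z$, with generating vector fields $\xi_1,\dots,\xi_e$. Let $Z\subset\overline Z$ be a connected invariant open set. In this subsection all functions and forms are $T$-invariant. Fix closed real $(1,1)$ forms $\alpha_1,\dots,\alpha_e$ on $Z$ with $\iota_{\xi_j}\alpha_i=0$ for all $i,j$, and put
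$$d_\alpha=d-\sum_i\alpha_i\wedge\iota_{\xi_i},\qquad Lu=d_\alpha d^cu=dd^cu-\sum_id^cu(\xi_i)\,\alpha_i.$$
This is Cartan's equivariant differential with the $\alpha_i$ substituted for the formal variables. It is an odd derivation, and $d_\alpha^2=0$ on invariant forms. If $\eta$ has compact support and degree $2\dim Z-1$, then $\alpha_i\wedge\iota_{\xi_i}\eta=\iota_{\xi_i}(\alpha_i\wedge\eta)=0$, so $\int d_\alpha\eta=0$. Consequently, if $S$ is a $d_\alpha$-closed form of bidimension $(1,1)$ and $\chi$ has compact support, then
\begin{equation}\label{ibp}
\int\chi\,Lu\wedge S=-\int d\chi\wedge d^cu\wedge S=\int u\,L\chi\wedge S.
\end{equation}

\begin{defn}
Let $\kappa$ be a positive $(1,1)$ form and $\Theta$ a hyperbolic form of degree $m$ on $Z$, both $d_\alpha$-closed. We call $(Z,\kappa,\Theta)$ \emph{tame} if
\begin{itemize}
\item[(T1)] $\int_Z\kappa^m\wedge\Theta<\infty$;
\item[(T2)] there are $\chi_j\in C_c^\infty(Z,[0,1])$ and positive numbers $\delta_j\downarrow0$ such that $\chi_j\to1$ pointwise, $\chi_{j+1}=1$ on $\supp\chi_j$, and $\pm L\chi_j\le\delta_j\kappa$;
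\item[(T3)] near any compact subset of $Z$, $\Theta$ agrees with some hyperbolic form on $\overline Z$.
\end{itemize}
A smooth real $(1,1)$ form $a$ is \emph{admissible} if $d_\alpha a=0$, $a\in\oG$ everywhere, and $\pm a\le C\kappa$ for some constant $C$.
\end{defn}

If $Z=\overline Z$, then (T1)--(T3) are automatic. By (G3) and (T1), the product of $\Theta$ with $m$ admissible forms is nonnegative and integrable. We write $b^{[j]}=b^j/j!$ and $a_I=\bigwedge_{i\in I}a_i$.

\begin{thrm}\label{tame}
Let $(Z,\kappa,\Theta)$ be tame, and let $b,a_1,\dots,a_m$ be admissible. Then $v(I)=\int_Zb^{[m-|I|]}\wedge a_I\wedge\Theta$ satisfies the cover inequalities.
\end{thrm}

\begin{proof}
By continuity we may add a small positive multiple of $\kappa$ to $b$ and to each $a_i$. Then $\psi=\log P(a_1,\dots,a_m)$ and $\log P(b)$ are bounded, by (G3). Fix $c_0>\sup|\psi-\log P(b)|$, and put $\varepsilon_j=\sqrt{\delta_j}$.

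For each $j$ we extend the data from a neighborhood of $\supp\chi_{j+m}$ to $\overline Z$. Extend $\Theta$ by (T3). Take a cutoff $\chi$, equal to $1$ near $\supp\chi_{j+m}$ and supported where $\Theta$ is unchanged, and a positive form $\kappa_0$ on $\overline Z$. Replace $\kappa$ and $b$ by $\chi\kappa+(1-\chi)\kappa_0$ and $\chi b+(1-\chi)\kappa_0$. Multiply $\psi-\log P(b)$ and the first order part of $L$ by $\chi$. Proposition \ref{approx} with $\varepsilon=\varepsilon_j$ now gives invariant functions $u_j,w_j$. Near $\supp\chi_{j+m}$ put
$$b_j=b+Lu_j,\qquad\beta_j=b_j-w_j\kappa,\qquad f_j=\varepsilon_ju_j.$$
There $b_j$ is $d_\alpha$-closed, $b_j,\beta_j\in\Gamma$, $|f_j|\le c_0$, and $|\log P(\beta_j)-\psi-f_j|\le\varepsilon_j$.

Let $S$ be the product of $\Theta$ with $m-i$ fixed admissible forms. We claim that
\begin{equation}\label{mass}
\lim_{j\to\infty}\int\chi_{j+k}\,b_j^i\wedge S=\int b^i\wedge S\qquad(0\le k\le m-i).
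\end{equation}
For $i=0$ this is dominated convergence. For $i>0$, \eqref{ibp} and (T2) give
\begin{align*}
\Big|\int\chi_{j+k}(b_j^i-b^i)\wedge S\Big|&=\Big|\sum_{h<i}\int u_j\,L\chi_{j+k}\wedge b_j^h\wedge b^{i-1-h}\wedge S\Big|\\
&\le c_0\varepsilon_j\sum_{h<i}\int\chi_{j+k+1}\,\kappa\wedge b_j^h\wedge b^{i-1-h}\wedge S,
\end{align*}
which tends to $0$ by induction on $i$. This proves the claim.

Next take $S=\kappa^{m-1}\wedge\Theta$. Since $L(f^2)=2fLf+2df\wedge d^cf$, we have
$$\int\chi_j\,df_j\wedge d^cf_j\wedge S=\frac12\int f_j^2\,L\chi_j\wedge S+\varepsilon_j\int\chi_jf_j(b-b_j)\wedge S\longrightarrow0.$$
By \eqref{strict}, $df_j\to0$ in $L^2_{\rm loc}$. As $Z$ is connected, the Poincar\'e inequality shows that a subsequence of $f_j$ converges almost everywhere to a constant $c$. Along it, $P(\beta_j)\to e^{c+\psi}$ boundedly and almost everywhere. By (G3),
$$0\le P(b_j)-P(\beta_j)\le m\varepsilon_jP(b_j^{m-1},\kappa).$$
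Integrating against $\chi_j\kappa^m\wedge\Theta$ and using \eqref{mass}, we obtain $m!\,v(\emptyset)=e^cv([m])$.

Finally let $I_1,\dots,I_l$ cover each element of $[m]$ exactly $r$ times. Lemma \ref{pointwise} at $\beta_j$, the inequality $\beta_j\le b_j$ and H\"older's inequality give
$$\int\chi_j\Big(\frac{P(\beta_j)}{m!}\Big)^{1-r/l}e^{r\psi/l}\,\kappa^m\wedge\Theta\le\prod_{k=1}^l\Big(\int\chi_j\,b_j^{[m-|I_k|]}\wedge a_{I_k}\wedge\Theta\Big)^{1/l}.$$
The left side tends to $(e^c/m!)^{1-r/l}v([m])=v(\emptyset)^{1-r/l}v([m])^{r/l}$. By \eqref{mass}, the right side tends to $\prod_kv(I_k)^{1/l}$.
\end{proof}

\subsection{Inserting a covolume polynomial}

We omit pull-backs to products from the notation.

\begin{lem}\label{lift}
Let $\Theta$ be hyperbolic of degree $p$ on an $n$-fold $X$, with cone $\Gamma$, and let $Y$ be a complex manifold of dimension $q$.
\begin{enumerate}
\item At each point of $X\times Y$, the polynomial $\beta\mapsto\beta^{p+q}\wedge\Theta$ is hyperbolic with respect to the positive forms. The closure of its cone $\widetilde\Gamma$ contains $a+\sigma$, for $a\in\oG$ on $X$ and $\sigma\ge0$ on $Y$.
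\item Let $1\le m\le p$ and $N=p+q-m$. If $\gamma_1,\dots,\gamma_N$ are smooth forms in $\widetilde\Gamma$, then $\Theta\wedge\gamma_1\wedge\dots\wedge\gamma_N$ is hyperbolic of degree $m$, and its cone contains $\widetilde\Gamma$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write a complex $(1,1)$ form $\beta$ as a block matrix for $T_X\oplus T_Y$. Suppose that $\beta_{22}$ is invertible, and regard $\beta'=\beta_{11}-\beta_{12}\beta_{22}^{-1}\beta_{21}$ as a form on $X$. Then $\beta-\beta'$ has rank $q$ and $\beta'^{\,p+1}\wedge\Theta=0$, so
\begin{equation}\label{schur}
\beta^{p+q}\wedge\Theta=\binom{p+q}q\,\beta'^{\,p}\wedge\Theta\wedge\beta_{22}^q.
\end{equation}
This is positive for $\beta>0$. If the imaginary part of $\beta$ is positive definite, then so are those of $\beta_{22}$ and $\beta'$, because $\langle\beta'x,x\rangle=\langle\beta y,y\rangle$ for $y=(x,-\beta_{22}^{-1}\beta_{21}x)$. Then \eqref{schur} is nonzero by Definition \ref{hyp}(ii). This proves hyperbolicity. Moreover \eqref{schur} is positive on the convex set $\{a+\sigma:a\in\Gamma,\ \sigma>0\}$. This set contains positive forms, so it lies in $\widetilde\Gamma$.

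(2) Condition (ii) and the inclusion of cones follow from (G3). For (i), fix a point and a form $\kappa>0$ with all $\gamma_j-\kappa\in\widetilde\Gamma$. Let $E$ be a subspace of codimension $m$. Restricting to $E$ amounts to multiplying by $m$ semipositive forms of rank one, so (G3) gives
$$(\Theta\wedge\gamma_1\wedge\dots\wedge\gamma_N)|_E\ge(\Theta\wedge\kappa^N)|_E.$$
The projection of $E$ to $T_X$ has dimension at least $n-m\ge n-p$. Hence $\Theta|_E$ is weakly positive and nonzero, and its trace, the right side, is positive.
\end{proof}

In the next two statements $(X,\omega,\Theta)$ is tame for the trivial torus, so that $d_\alpha=d$, and $\Theta$ has degree $p$. We fix $1\le m\le p$. The auxiliary factor $Y_0$ below can be taken to be a point for \eqref{rkt}.

\begin{thrm}\label{covol}
Let $Y_0$ be a compact K\"ahler manifold, and $s$ a covolume polynomial of degree $p+\dim Y_0-m$. Suppose that each of $b,a_1,\dots,a_m,\alpha_1,\dots,\alpha_e$ is the sum of an admissible form on $X$ and a closed semipositive $(1,1)$ form on $Y_0$. Then
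$$v(I)=\int_{X\times Y_0}b^{[m-|I|]}\wedge a_I\wedge\Theta\wedge s(\alpha_1,\dots,\alpha_e)$$
satisfies the cover inequalities.
\end{thrm}

\begin{proof}
We may assume that $s=s_W$ with $W\subset\prod_i\PP^{n_i}$. Let $\widetilde W\to W$ be a projective resolution. View $\PP^{n_i}$ as the hyperplane at infinity of $\C^{n_i+1}\subset\PP^{n_i+1}$. Let
$$Y\subset\widetilde W\times\prod_i\PP^{n_i+1}$$
consist of the points $(w,z_1,\dots,z_e)$ such that $z_i$ lies on the line joining the origin to the image of $w$ in $\PP^{n_i}$. It is a $(\PP^1)^e$-bundle over $\widetilde W$. The torus $T$ acts on $Z=X\times Y_0\times Y$ by $z_i\mapsto e^{2\pi\sqrt{-1}t_i}z_i$, and we form $d_\alpha$ with the given $\alpha_i$.

Let $\sigma_i=dd^c\log(1+|z_i|^2)$ and $h_i$ be the Fubini--Study forms of $\PP^{n_i+1}$ and $\PP^{n_i}$. Let $\rho_i=(1+|z_i|^2)^{-1}$, a smooth function on $\PP^{n_i+1}$. Where $z_i\in\C^{n_i+1}\setminus0$, the form $\vartheta_i=d^c\log|z_i|^2$ satisfies $\vartheta_i(\xi_i)=1$ and $d\vartheta_i=h_i$, and
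\begin{equation}\label{fs}
\sigma_i=d\big((1-\rho_i)\vartheta_i\big)=(1-\rho_i)h_i-d\rho_i\wedge\vartheta_i.
\end{equation}
So $\iota_{\xi_i}\sigma_i=d\rho_i$, and $\iota_{\xi_j}\sigma_i=0$ for $j\ne i$. Therefore
$$\tau_i=\sigma_i+\rho_i\alpha_i$$
is $d_\alpha$-closed. By \eqref{fs}, the integral of $\tau_i^{n_i+1}$ along the $i$-th $\PP^1$ is
$$(n_i+1)\int_0^1\big((1-\rho)h_i+\rho\alpha_i\big)^{n_i}d\rho=\sum_{k=0}^{n_i}h_i^{n_i-k}\wedge\alpha_i^k.$$
The coefficient of $\prod_it_i^{k_i}$ in $s_W$ is $\int_W\prod_ih_i^{n_i-k_i}$. Hence, as forms on $X\times Y_0$,
\begin{equation}\label{push}
\int_Y\bigwedge_i\tau_i^{n_i+1}=s(\alpha_1,\dots,\alpha_e).
\end{equation}

Let $\omega_0$ be a K\"ahler form on $Y_0\times\widetilde W$. For large $K$, the $d_\alpha$-closed form
$$\kappa=K(\omega+\omega_0)+\sum_i\tau_i$$
is uniformly equivalent to the product metric $\omega+\omega_0+\sum_i\sigma_i$. Apply Lemma \ref{lift} with second factor $Y_0\times Y$, whose dimension is $q=\dim Y_0+\dim W+e$. We have $\sum_i(n_i+1)=\deg s+\dim W+e=p+q-m$, and $\tau_i$ lies in the closure of $\widetilde\Gamma$. So for $t>0$,
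$$\Theta_t=\Theta\wedge\bigwedge_i(\tau_i+t\kappa)^{n_i+1}$$
is a $d_\alpha$-closed hyperbolic form of degree $m$ on $Z$.

We check that $(Z,\kappa,\Theta_t)$ is tame. By (G3), $\kappa^m\wedge\Theta_t\le C(\omega+\omega_0+\sum\sigma_i)^{p+q}\wedge\Theta$, which gives (T1). The cutoffs of $X$ give (T2). For (T3), extend $\Theta$ to $\overline X$, interpolate each $\tau_i+t\kappa$ with an invariant positive form as in the proof of Theorem \ref{tame}, and apply Lemma \ref{lift} again.

The forms $b,a_i$ are admissible on $Z$. By Theorem \ref{tame}, the integrals $\int_Zb^{[m-|I|]}\wedge a_I\wedge\Theta_t$ satisfy the cover inequalities. They are polynomials in $t$, and by \eqref{push} they tend to $v(I)$ as $t\to0$.
\end{proof}

\begin{cor}\label{forms}
Let $s$ be a covolume polynomial of degree $p-m$, and let $b,a_i,\alpha_i$ be admissible forms on $X$. For $|\mu|=m$, the inequality \eqref{corr} holds for
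$$w(\nu)=(\mu-\nu)!\int_Xb^{[m-|\nu|]}\wedge a^\nu\wedge\Theta\wedge s(\alpha_1,\dots,\alpha_e).$$
\end{cor}

\begin{proof}
We pass from sets to multisets by polarization, as is done for projective varieties in \cite{HMWX}. Split $[m]$ into blocks $J_i$ of sizes $\mu_i$. Let $Y_0=(\PP^1)^m$, with Fubini--Study forms $\eta_1,\dots,\eta_m$, and put $H_i=\sum_{j\in J_i}\eta_j$. The polynomial $\sum_{k=0}^Nt_1^kt_2^{N-k}$ is $s_W$ for the diagonal of $\PP^N\times\PP^N$. So Theorem \ref{covol} applies to $b,\eta_1,\dots,\eta_m$ with the weight
$$\Theta\wedge s(\alpha)\wedge\bigwedge_i\sum_{k=0}^{\mu_i}a_i^k\wedge H_i^{\mu_i-k}.$$
Integration over $Y_0$ gives $v(I)=w(\nu)$, where $\nu_i=|I\cap J_i|$. Order each $J_i$ cyclically, and let $I_1\cap J_i,\dots,I_l\cap J_i$ be consecutive arcs of lengths $\nu^1_i,\dots,\nu^l_i$. The sets $I_j$ cover each element exactly $r$ times, and their cover inequality is \eqref{corr}.
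\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
By continuity, we may assume that all the classes have smooth representatives in $\Gamma$. These are admissible for any K\"ahler form $\omega$, so Corollary \ref{forms} applies.
\end{proof}

\begin{proof}[Proof of Corollary \ref{corA}]
We may assume $k,l\ge1$. With $B=\sum x_iA_i$ we have $\partial^\beta f(x)=\frac{d!}{(d-k)!}A^\beta\cdot B^{d-k}\cdot\Omega$. So \eqref{poly} with $c=\binom{k+l}k$ is \eqref{rkt} for the weight $\Omega\cdot B^{d-k-l}$, to which Theorem \ref{A} applies. For $l\le k$, the resulting coefficient in \eqref{poly} is
$$\binom{d-k}l\binom{d-l}k\Big/\binom d{k+l}\le\binom{d-l}l\le\Big(\frac{1+\sqrt5}2\Big)^d,$$
because $\sum_l\binom{d-l}l$ is the $(d+1)$-st Fibonacci number. As in \cite{FMZ,HX}, the second inequality follows by comparing the Taylor expansions in $y,z$ term by term.
\end{proof}

\subsection{The constant for Lorentzian polynomials}

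\begin{proof}[Proof of Theorem \ref{D}]
Let $0<q<1/2$ and $\rho=2-2q$, and put
$$f=\sum_{i+j\le d}p_{ij}\frac{x_0^{d-i-j}x_1^ix_2^j}{(d-i-j)!\,i!\,j!},\qquad p_{ij}=\rho^{ij}q^{\binom i2+\binom j2}.$$
The Hessian of $\partial_0^{d-2-i-j}\partial_1^i\partial_2^jf$ is
$$p_{ij}\,\Delta\begin{pmatrix}1&1&1\\1&q&\rho\\1&\rho&q\end{pmatrix}\Delta,\qquad\Delta=\operatorname{diag}(1,\rho^jq^i,\rho^iq^j).$$
In the middle matrix, the Schur complement of the first entry has eigenvalues $-q$ and $3q-2$, both negative. So each of these Hessians has signature $(+,-,-)$, which means that $f$ is strictly Lorentzian. At $(1,0,0)$ we have $\partial_1^i\partial_2^jf=p_{ij}/(d-i-j)!$. Thus \eqref{poly} for $\partial_1^k$ and $\partial_2^l$ forces $c\ge\rho^{kl}$. Let $q\to0$.

Now take $d=m$ and $s=\sum p_{ij}t_0^{i+j}t_1^{m-i}t_2^{m-j}$. The normalization of $(t_0t_1t_2)^ms(1/t)$ is $f$, so $s$ is dually Lorentzian by definition. On $(\PP^m)^3$ the hyperplane classes satisfy $H_0^{m-i-j}H_1^iH_2^j\cdot s(H_0,H_1,H_2)=p_{ij}$. Hence the constant in \eqref{rkt} must be at least $\rho^{k(m-k)}$.
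\end{proof}

\section{Applications to complex geometry}\label{s3}

\subsection{Schur classes}

We use the convention $s_\lambda(E)=\det(c_{\lambda_i+j-i}(E))$ of \cite{FL,HX}. The Chern roots of $\bigoplus_iE_i\langle\alpha_i\rangle$ are those of the $E_i$, shifted by $\alpha_i$.

\begin{proof}[Proof of Theorem \ref{B}]
Part (1) is Theorem \ref{A} with $\Theta=\widehat\omega^{n-p}$.

For (2), consider first one factor $s_\lambda(\bigoplus_{i=1}^eE_i\langle\alpha_i\rangle)$. We recall the determinantal construction of \cite{FL} (see \cite[Section 2]{DPS} for K\"ahler manifolds). For a suitable vector space $V$, every bundle $E$ of the given rank has a cone $C_\lambda(E)\subset\Hom(V,E)$, defined by rank conditions on a flag in $V$. It is locally trivial over the base, irreducible, and of codimension $|\lambda|$. If its preimage under a section has codimension $|\lambda|$, then this preimage has class $s_\lambda(E)$, by the Kempf--Laksov formula.

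Choose surjections $X\times\C^{n_i+1}\to\Hom(V,E_i)$, each vanishing on a constant subspace of dimension greater than $|\lambda|$. The preimage of $C_\lambda(\bigoplus E_i)$ in $X\times\prod\C^{n_i+1}$ is reduced, irreducible, $(\C^*)^e$-invariant and of codimension $|\lambda|$. It meets $X\times\prod(\C^{n_i+1}\setminus0)$, and so defines an irreducible subvariety $W\subset X\times\prod\PP^{n_i}$. This is the degeneracy locus of the tautological map $V\to\bigoplus E_i\boxtimes\mathcal O_{\PP^{n_i}}(1)$. Hence $[W]=s_\lambda(\bigoplus E_i\langle h_i\rangle)$, where the $h_i$ are the hyperplane classes.

Let $X'$ be a K\"ahler resolution of $W$ and $\pi:X'\to X$ the projection. Since $n_i\ge|\lambda|$,
$$\pi_*\prod_i\sum_{k=0}^{n_i}h_i^{n_i-k}\cdot\pi^*\alpha_i^k=s_\lambda\Big(\bigoplus_iE_i\langle\alpha_i\rangle\Big).$$
The class being pushed forward is a covolume polynomial in nef classes. Pull the next factor of $S$ back to $X'$ and repeat. In the end $S$ is the push-forward of a covolume polynomial in nef classes on a compact K\"ahler manifold. Theorem \ref{A} with $\Theta=1$ and the projection formula finish the proof.
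\end{proof}

\subsection{Examples}

\begin{exmple}\label{sharp}
Let $X=\PP^k\times\PP^{m-k}\times\PP^{n-m}$, with hyperplane classes $H_1,H_2,H_3$. Take $\omega$ and all $\alpha_i$ equal to $H_1+H_2+H_3$. For any covolume polynomial $s\ne0$, the class $\Omega=\omega^{n-p}\cdot s(\alpha)$ is a positive multiple of $\omega^{n-m}$. Let $A_1=\dots=A_k=H_1$, $A_{k+1}=\dots=A_m=H_2$ and $B=H_1+H_2$. Then the two sides of \eqref{rkt} are equal and positive.
\end{exmple}

\begin{exmple}\label{nonhyp}
Let $\omega_1,\omega_2$ be the standard forms of the summands of $\C^2\oplus\C^3$. We have $s_{(1,1)}(\omega_1,\omega_2)=\omega_1^2+\omega_1\wedge\omega_2+\omega_2^2$, and
$$(x\omega_1+y\omega_2)^3\wedge s_{(1,1)}(\omega_1,\omega_2)=y(3x^2+3xy+y^2)\,\omega_1^2\wedge\omega_2^3.$$
The quadratic factor has non-real roots, and this persists when $\omega_1,\omega_2$ are perturbed to positive forms. So Theorem \ref{tame} cannot be applied to Schur forms on $X$ itself.
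\end{exmple}

Schur classes of arbitrary nef vector bundles also give Lorentzian polynomials; see \cite[Section 3.3]{HX} and \cite{LZ}. Our proof of Theorem \ref{B}(2) uses global sections, and it leaves the following open.

\begin{ques}
Does $(s_\lambda(E),\nef^1(X))$ have the sharp rKT property for every nef vector bundle $E$?
\end{ques}

\section{Applications to geometric inequalities}\label{s4}

A $p$-convex function need not be a support function, so polytopes and toric varieties are not available. We realize its mixed volumes as integrals over the open manifold $(\C^*)^n$.

\subsection{$p$-convex functions on the sphere}

Let $p\le n-1$, and let $\Gamma_p\subset\R^n$ be the convex cone on which the first $p$ elementary symmetric functions are positive. Assume that $h=h_M$ is smooth and positive on the sphere, and let $u_1,\dots,u_N$ be smooth $p$-convex functions. We extend them $1$-homogeneously to $\R^n$, and write $\nabla^2$ for the Euclidean Hessian. Put
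$$f(r)=r-\log(1+r),\qquad\phi(r)=f'(r)=\frac r{1+r}.$$

\begin{lem}\label{ext}
For $0<\varepsilon<1$ there are smooth functions $\widetilde h,\widetilde u_1,\dots,\widetilde u_N$ on $\R^n$ such that
\begin{enumerate}
\item $\nabla^2\widetilde h>0$, and $\widetilde h=f(h)$ on $\{h\ge1\}$;
\item the vector of eigenvalues of $\nabla^2\widetilde u_i$ relative to $\nabla^2\widetilde h$ is bounded and lies in $\oG_p$;
\item $\widetilde u_i(Rx)/R\to u_i(x)+\varepsilon h(x)$ as $R\to\infty$.
\end{enumerate}
\end{lem}

\begin{proof}
Since $p\le n-1$, there is $c>0$ with $(1,\dots,1,-c')\in\Gamma_p$ for $0\le c'\le c$. Choose $K\ge2$ such that each $u_i+Kh$ is convex, and positive away from $0$. Let $\zeta$ be smooth, concave and nondecreasing on $[0,\infty)$, with $\zeta(y)=y$ for $y\le1$ and $\zeta(y)=K$ for large $y$. Define $g$ by
$$g(0)=0,\qquad g'=\zeta(\varepsilon\phi^{-c}).$$
Then $g(r)=Kr$ on some interval $[0,r_0]$ with $0<r_0<1$, and $g'\to\varepsilon$ at infinity. From $0\le y\zeta'(y)\le\zeta(y)$ we get $g''/\phi'=-c'g'/\phi$ with $c'=c'(r)\in[0,c]$.

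At $x\ne0$,
$$\nabla^2f(h)=\phi\,\nabla^2h+\phi'\,dh\otimes dh,\qquad\nabla^2(u_i+g(h))=\nabla^2u_i+g'\,\nabla^2h+g''\,dh\otimes dh.$$
The Hessians of $h$ and $u_i$ annihilate $x$. So both forms are block diagonal for $\R^n=\ker dh\oplus\R x$, and the first is positive definite. The eigenvalues of the second relative to the first are
$$\phi^{-1}\big((\lambda,0)+g'\cdot(1,\dots,1,-c')\big),$$
where $\lambda\in\R^{n-1}$ lists the eigenvalues of $D^2u_i$ relative to $D^2h$. This vector lies in $\Gamma_p$, and it is bounded on $\{h\ge r_0\}$.

On $\{h\ge r_0\}$ put $\widetilde h=f(h)$ and $\widetilde u_i=u_i+g(h)$. It remains to smooth at the origin. Let $\eta$ be smooth, convex and nondecreasing, constant near $0$, and equal to the identity on $[t_0,\infty)$, where $t_0>0$ is small. On $\{h<r_0\}$ put
$$\widetilde u_i=\eta(u_i+Kh),\qquad\widetilde h=\eta(f(h))+\delta\chi|x|^2,$$
where $\chi\in C_c^\infty(\{h<r_0\})$ equals $1$ near $\{f(h)\le t_0\}$. The definitions match near $\{h=r_0\}$. For small $\delta>0$ we have $\nabla^2\widetilde h>0$. The $\widetilde u_i$ are convex on $\{h<r_0\}$, so (2) holds there too.
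\end{proof}

\subsection{The sharp inequality}

\begin{proof}[Proof of Theorem \ref{C}]
By a translation of $M$ and approximation in $C^2$, we may assume that $h$ is smooth and positive, and that all the functions involved are smooth and $p$-convex. List them as $u_1,\dots,u_N$ and apply Lemma \ref{ext}.

Let $X=\C^n/\sqrt{-1}\,\mathbb Z^n\cong(\C^*)^n\subset\PP^n$, and regard functions on $\R^n$ as functions of $\operatorname{Re}z$. Then $dd^c$ is a constant positive multiple of the Hessian. Put $\omega=dd^c\widetilde h$ and $\Theta=\omega^{n-p}$. We check that $(X,\omega,\Theta)$ is tame.

Condition (T1) holds because $\nabla\widetilde h$ is injective and bounded. For (T3), extend $\omega$ from a neighborhood of the compact set to a positive form on $\PP^n$. For (T2), let $\chi_j=\chi(2^{-j}\log h)$, where $\chi:\R\to[0,1]$ is smooth, equal to $1$ on $(-\infty,1]$ and to $0$ on $[2,\infty)$. The Hessian of $\chi_j$ is supported in $\{h\ge1\}$, where
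$$\pm\nabla^2\chi_j\le C2^{-j}\big(h^{-1}\nabla^2h+h^{-2}dh\otimes dh\big)\le4C2^{-j}\,\nabla^2\widetilde h.$$
By Lemma \ref{ext}(2), the forms $dd^c\widetilde u_i$ are admissible.

We now identify the integrals. If $t$ is large compared with the $|t_i|$, then $U=t\widetilde h+\sum t_i\widetilde u_i$ has positive definite Hessian. The set $\nabla U(\R^n)$ is then the interior of the convex body with support function
$$\lim_{R\to\infty}U(Rx)/R=th+\sum_it_i(u_i+\varepsilon h).$$
Hence $\int_{\R^n}\det\nabla^2U=V\big((th+\sum t_i(u_i+\varepsilon h))[n]\big)$. Both sides are polynomials in $t$ and the $t_i$. Comparing coefficients,
$$\int_Xdd^c\widetilde u_{i_1}\wedge\dots\wedge dd^c\widetilde u_{i_p}\wedge\Theta=c_n\,V(u_{i_1}+\varepsilon h,\dots,u_{i_p}+\varepsilon h,h[n-p]),$$
where $c_n>0$ depends only on $n$. Apply Corollary \ref{forms} and let $\varepsilon\to0$.
\end{proof}

\begin{exmple}\label{sharp2}
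Take all the arguments of $s\neq0$ equal to $h_M$. On convex bodies in a fixed $m$-dimensional subspace, the form in Theorem \ref{C} is then a positive multiple of the $m$-dimensional mixed volume. Let $A_1=\dots=A_k$ and $A_{k+1}=\dots=A_m$ be cubes of dimensions $k$ and $m-k$ spanning this subspace, and let $B$ be their sum. Equality holds in \eqref{rkt}. Approximating by smooth bodies of positive curvature shows that the constant in Theorem \ref{C} is optimal for every $M$.
\end{exmple}

\end{document}
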